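# The Sharp Threshold of Generalized Group Testing for Diffuse Test Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

In generalized group testing, $d$ defective items are hidden among $n$, and a pool containing $z$ of them tests positive with probability $f(z)$. The monotone function $f$ may depend on $d$. The existing bounds for this model differ by a large constant factor for noisy $f$, and by up to $d^{1+o(1)}$ in general.

We determine the optimal number of non-adaptive tests to within a factor $1+o(1)$, over all designs, for every sparsity $d=n^{\theta+o(1)}$ with $0<\theta<1$ and every *diffuse* $f$. This class contains every noisy test function without a persistent jump at a fixed distance from $0$ or $d$, as well as noiseless growing thresholds and sigmoids. The threshold is
$$\min_\pi\ \max_{1\le j\le d}\ \frac{j\left(\sqrt{\ln(n/j)}+\sqrt{\ln(d/j)}\right)^2}{\mathbb E_{q\sim\pi}\,I_j(q)},$$
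where $\pi$ is a distribution of pool densities and $I_j(q)$ is the information that one test carries about $j$ defectives given the others. The term $j=d$ is the counting bound. We show that the decisive term can lie at an intermediate polynomial scale, and that coarsening $f$ can then reduce the number of tests. The converse rests on an entropy inequality that reduces block error under an arbitrary design to a hypothesis test about one item.

## I. Introduction

Group testing [1], [2] seeks a few defective items by testing pools. Cheng, Jaggi and Zhou [3] replaced the classical OR outcome by an arbitrary monotone stochastic test function, which covers noise, dilution and the stochastic threshold models of [4]. They proved upper and lower bounds on the number of non-adaptive tests. These agree in order for noisy functions and for several examples, and otherwise agree within a factor $d^{1+o(1)}$.

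Sharp thresholds are known for some particular test functions. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [5] settled the noiseless OR function over all designs. For the noisy OR function [6], [7] and for constant thresholds [8], [9], exact thresholds were found for specific random designs; see [10] for a converse covering a broader class. As explained in [8], the converse of [5] uses the FKG inequality, which does not apply to other test functions.

For general channels, conditions in terms of the quantities $I_j$ go back to Malyutov [11] for fixed $d$. They were developed for growing $d$ and i.i.d. designs by Atia and Saligrama [12] and by Scarlett and Cevher [13]. The necessary condition there is essentially $TI_j\ge\ln\binom nj$. The sufficient conditions contain further terms in $\ln\binom dj$, which are of the same order when $d$ is polynomial in $n$.

### A. Our contributions

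- We give a design and a decoder that succeed with $1+o(1)$ times the number of tests displayed in the abstract (Theorem 1).
- We prove the matching lower bound for every non-adaptive design (Theorem 2). No condition is placed on pool sizes, item degrees or overlaps.
- Both theorems also give the exact threshold when $k$ errors are allowed. For $k=\lfloor d/\ln n\rfloor$ they hold for every monotone test function, diffuse or not.
- We evaluate the threshold for linear, staircase, threshold and sigmoid functions (Corollary 1). For staircases, neither the counting bound nor the single-item condition gives the answer.

The expression $(\sqrt{\ln n}+\sqrt{\ln d})^2$ is familiar from variable selection in Gaussian noise [14], [15]. Here it appears at every scale $j$. Conditioning on successful decoding is a known converse technique [16], and stability of entropy under small divergence was studied in [17]. The form of stability needed here, Lemma 5, is proved from scratch.

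The result has limits. For exact recovery it does not cover abrupt steps at small counts, such as the OR function or the noiseless function $z/d$. Our decoder is not polynomial-time.

Sections II and III give the model and the scheme. Section IV states the results and Section V explains them. Sections VI–VIII and the appendices contain the proofs.

## II. Problem Formulation

The defective set $\mathcal D$ is a uniformly random $d$-subset of $\{1,\dots,n\}$, where $d=n^{\theta+o(1)}$ and $\theta\in(0,1)$ is fixed. The test function $f:\{0,\dots,d\}\to[0,1]$ is nondecreasing and may depend on $n$. Both $d$ and $f$ are known. We assume throughout that $f(d)-f(0)\ge n^{-O(1)}$, which keeps the number of tests polynomial.

A design is a list of pools $\mathcal P_1,\dots,\mathcal P_T$. Write $z_i(S)=|\mathcal P_i\cap S|$. Given $\mathcal D$, the outcomes $Y_i$ are independent with laws $W(\cdot|z_i(\mathcal D))$, where $W(1|z)=f(z)=1-W(0|z)$. The decoder outputs a $d$-set $\hat{\mathcal D}$ and errs if $|\mathcal D\setminus\hat{\mathcal D}|>k$. Here $0\le k\le d/\ln n$, and $k=0$ is exact recovery.

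Information is measured in nats. Put
$$L=\ln n,\qquad R=\ln(n/d),\qquad A_j=\left(\sqrt{\ln(n/j)}+\sqrt{\ln(d/j)}\right)^2 .$$
Thus $R\le A_j\le4L$ and $R=\Theta(L)$. A quantity is *negligible* if it is $n^{-\omega(1)}$. All asymptotic estimates are uniform over designs, pool densities and scales.

**Definition 1.** The function $f$ is *diffuse* if every subsequence of values of $n$ has a further subsequence along which one of the following holds.

- **(D1)** Uniformly over $z$ with $\min\{z,d-z\}\le d/L$,
$$f(z+1)-f(z)\le o(1)\,f(z)(1-f(z))+n^{-\omega(1)}.$$
- **(D2)** There is $t$ with $\min\{t,d-t\}\to\infty$ and $f(t)-f(t-1)=\Omega(1)$.

In the proofs we pass to such a subsequence. Condition (D1) places no restriction on $f$ away from the two ends. It holds for logistic curves of growing width, and for linear-gap functions [4] whose gap lies in $[2d/L,\,d-2d/L]$.

Following [3], call $f$ *noisy* if it is bounded away from $0$ and $1$. A noisy $f$ is diffuse whenever its increments at each fixed distance from $0$ and from $d$ tend to zero. Indeed, along a subsequence either all increments vanish, giving (D1), or one persists, giving (D2).

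## III. Test Design and Decoding

**Information parameters.** For $q\in[0,1]$, let $V_1,\dots,V_d$ be i.i.d. Bernoulli$(q)$ and let $Y\sim W(\cdot|V_1+\dots+V_d)$. Define
$$W_m(y|z)=\mathbb E\,W(y|z+\mathrm{Bin}(m,q)),\qquad I_j(q)=I(V_1,\dots,V_j;Y\mid V_{j+1},\dots,V_d),$$
and let $C=\max_qI_d(q)$.

By independence, the increment $g_m=I_m-I_{m-1}$ equals $I(V_1;Y,V_{m+1},\dots,V_d)$. It is therefore nonincreasing in $m$, so
$$g_m\le I_m/m\le I_j/j\qquad(j\le m).\tag{1}$$
A bar denotes averaging over $q\sim\pi$. The threshold is
$$\tau_k=\min_\pi\ \max_{k<j\le d}\ \frac{jA_j}{\bar I_j},\tag{2}$$
where $\pi$ ranges over distributions on $[0,1]$. Taking $j=d$, and using (1), gives
$$dR/C\le\tau_k\le dA_{k+1}/C\le4dL/C.\tag{3}$$
Densities $0$ and $1$ give no information and are discarded.

The next two lemmas are proved in Appendix A.

**Lemma 1.** Draw $r=o(N)$ objects without replacement from $N\to\infty$ objects, of which $qN$ are marked. Every pattern of marks has probability at most $1+o(1)$ times its i.i.d. Bernoulli$(q)$ probability, uniformly in $q$.

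**Lemma 2.** We have $C\ge n^{-O(1)}$. For every $q$ and $y$, the function $\sqrt{W(y|z)}$ varies by $O(L^3\sqrt C)$ on the window $|z-qd|\le L^2+L\sqrt{dq(1-q)}$.

By Bernstein's inequality, $\mathrm{Bin}(d,q)$ leaves this window with negligible probability.

**Regularization.** Fix a constant $\kappa$ such that $\eta=n^{-\kappa}$ satisfies $\tau_k\eta L\to0$. In a test of density $q$, replace $f(z)$ by $\eta+(1-2\eta)f(\tilde z)$. Here $\tilde z=z$, except that under (D1) we set
$$\tilde z=\min\{z,\lfloor d/L\rfloor\}\ \text{ if }q\le L^{-2},\qquad \tilde z=\max\{z,d-\lfloor d/L\rfloor\}\ \text{ if }q\ge1-L^{-2}.$$

For $O(\tau_k)$ tests, this changes the joint law of the defectives and outcomes by $o(1)$ in total variation. For fixed pools, take $q=|\mathcal P_i|/n$ and use Lemma 1. Each $I_j(q)$ changes by $O(\eta L)$, so $\tau_k$ and $C$ change by factors $1+o(1)$. The oscillation bound of Lemma 2 is preserved.

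From now on $W$ is the regularized channel. Thus $\eta\le W\le1-\eta$, and under (D1),
$$W(y|z+1)/W(y|z)=1+o(1)\quad\text{for all }y,z,\text{ whenever }\min\{q,1-q\}\le L^{-2}.\tag{4}$$

**Decoding parameters.** Let $U=V_1+\dots+V_j$ and $Z=V_{j+1}+\dots+V_d$. Define
$$\iota_j=\ln\frac{W(Y|Z+U)}{W_j(Y|Z)},\qquad c_j(q,s)=1-\mathbb E\,e^{-s\iota_j}.$$
Define also the *score* and its energy:
$$\psi_m(y,z)=\frac{W_{m-1}(y|z+1)-W_{m-1}(y|z)}{W_m(y|z)},\qquad\chi_m(q)=q(1-q)\,\mathbb E\,\psi_m(Y,V_{m+1}+\dots+V_d)^2 .$$
Since $W_{m-1}(y|z+v)/W_m(y|z)=1+(v-q)\psi_m(y,z)$ for $v\in\{0,1\}$, Bayes' rule gives
$$q(1-q)\psi_m=\mathbb E[V_1-q\mid Y,V_{m+1},\dots,V_d].\tag{5}$$

**Test design.** Fix $\delta\in(0,1)$, let $T=\lceil(1+\delta)\tau_k\rceil$, and let $\pi$ attain (2). Under (D2), mix into $\pi$ a point mass of weight $\delta/4$ at $t/d$. Independently for each test $i$, draw $q_i\sim\pi$ and include every item independently with probability $q_i$. Then
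$$T\bar I_j\ge(1+\delta/2)\,jA_j\qquad(k<j\le d).\tag{6}$$

**Decoding rules.** We compare pairs of $d$-sets $S,S'$ according to their distance $j=|S\setminus S'|$.

*Rule 1.* If $j>d/L^{15}$ or $T\bar c_j(1/2)\ge5jL$, the set with strictly larger likelihood wins.

*Rule 2.* Otherwise put $M=\lceil L^{11}\rceil$. Choose $m\in\{(M+1)j,(M+2)j,\dots,2Mj\}$ minimizing $\bar\chi_{m-j}-\bar\chi_m$. Let $\mathcal K$ be $S\cap S'$ with its $m-j$ smallest elements removed, so that $|\mathcal K|=d-m$. For a $j$-set $J$, define
$$\Sigma(J)=\sum_{i=1}^T\big(z_i(J)-jq_i\big)\,\psi_m\big(Y_i,z_i(\mathcal K)\big),$$
where $\psi_m$ is computed with density $q_i$. The set $S$ wins if $\Sigma(S\setminus S')>\Sigma(S'\setminus S)$, and $S'$ wins if the reverse strict inequality holds.

The decoder outputs a set that beats every set at distance greater than $k$, if one exists. It succeeds whenever $\mathcal D$ has this property.

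## IV. Main Results

In Theorems 1 and 2, assume that $f$ is diffuse or that $k\ge d/L^{15}$.

### A. Achievability/Upper bound

**Theorem 1.** For every fixed $\delta\in(0,1)$, the scheme of Section III uses $\lceil(1+\delta)\tau_k\rceil$ tests and has error probability $o(1)$.

### B. Converse/Lower bound

**Theorem 2.** Fix $\varepsilon\in(0,1)$. Every non-adaptive design and decoder with error probability at most $\varepsilon$ satisfy
$$T\ge(1-\varepsilon-o(1))\,\tau_k .$$

### C. Comparison between upper and lower bounds

The two bounds meet as the error probability tends to zero. Hence the optimal number of tests is $(1+o(1))\tau_k$, and mixtures of Bernoulli pools are asymptotically optimal among all designs. In two cases the answer is the counting bound.

**Theorem 3.** If (D2) holds, or if $k\ge d/L^{15}$, then $\tau_k=(1+o(1))\,d\ln(n/d)/C$.

**Corollary 1.** Consider exact recovery with vanishing error probability.

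a) Fix $\alpha\in(0,1/2)$ and $\zeta\in[0,1/2)$. Let $w=\lfloor d^\zeta\rfloor$ and $f(z)=\alpha+(1-2\alpha)\frac wd\lfloor z/w\rfloor$. The optimal number of tests is
$$\frac{(2+o(1))\,d^2}{(1-2\alpha)^2}\left(\sqrt{\ln(n/w^2)}+\sqrt{\ln(d/w^2)}\right)^2 .$$

b) For $f(z)=\mathbf 1\{z\ge t\}$ with $\min\{t,d-t\}\to\infty$, and for the sigmoid $f(z)=1/(1+e^{d/4-z/2})$ simulated in [3], the optimal number is $(1+o(1))\,d\log_2(n/d)$.

**Remark 1.** In part a), $w=1$ gives the noisy linear function. Its threshold exceeds the counting bound by the factor $(1+\sqrt\theta)/(1-\sqrt\theta)$. All the staircases have asymptotically the same $C$, yet coarser ones need fewer tests. The bottleneck is the scale $j\approx w^2$.

**Remark 2.** Some hypothesis on $f$ is necessary. For the OR function, (2) reduces to the counting bound, which is unattainable when $\theta$ is close to $1$ [5].

## V. Intuition and Proof Sketches

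**A. Achievability.** Suppose about $j$ defectives remain uncertain. Their contribution blurs $f$, so each item is seen through weak, nearly Gaussian observations of total information about $T\bar I_j/j$. We must separate the weakest $j$ of the $d$ defectives from the strongest $j$ of the $n$ other items. This requires information $A_j$.

A union bound over both choices loses a constant. Rule 2 avoids the loss by deliberately forgetting $m\gg j$ items. The score of a false set then hardly depends on which true set it replaces.

**B. Converse.** An arbitrary design may have strongly correlated pools, so single-item errors cannot be treated as independent events. We use entropy instead.

Conditioned on success, the outcomes leave little entropy in $\mathcal D$. Lemma 5 shows that this survives when the outcomes are replaced by independent outcomes of the blurred test function, provided a small fraction of tests is repeated. On the other hand, entropy is at least the sum of the single-item entropies given all other items. If the constraint at scale $j$ fails, this sum is too large.

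## VI. Proof of Theorem 1

We use two lemmas, proved in Appendices B and C.

**Lemma 3.** For all $q$ and $j$:

a) $I_j(q)/O(L)\le c_j(q,1/2)\le I_j(q)/2$.

b) For $s=L^{-3/4}$, we have $c_j(q,s)\ge(1-o(1))sI_j(q)-sL^{O(1)}e^{-\sqrt L}C$.

c) Under (D2), $c_j(t/d,1/2)=\omega(j/d)$ uniformly for $j\le d/L^{15}$.

**Lemma 4.** Assume (D1). Let $jL^{11}\le m\le d$ and $\sigma^2=1+jq(1-q)$. There is $\rho=o(1)$ such that, for all $y$, $z\le d-m$ and $u\le j$,
$$|\psi_m(y,z)|\le\rho/\sigma,\qquad W_{m-j}(y|z+u)\le e^{\rho(1+|u-jq|/\sigma)}\,W_m(y|z).$$
In particular, $\chi_m=(2+o(1))g_m$.

Fix $\mathcal D$. A competitor at distance $j>k$ has the form $(\mathcal D\setminus J)\cup J'$, where $J\subseteq\mathcal D$ and $J'\cap\mathcal D=\emptyset$. There are at most $(ed/j)^j$ choices of $J$ and at most $(en/j)^j$ choices of $J'$.

### A. Scales decoded by Rule 1

We use information-density thresholding, as in [13]. Put
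$$\Lambda(J,J')=\sum_i\ln\frac{W(Y_i\mid z_i(\mathcal D\setminus J)+z_i(J'))}{W_j(Y_i\mid z_i(\mathcal D\setminus J))},$$
and define $\Lambda(J,J)$ by the same formula. If $\mathcal D$ fails to beat the competitor, then $\Lambda(J,J)\le jR$ or $\Lambda(J,J')\ge jR$.

For $s\in(0,1)$, both $e^{-s\Lambda(J,J)}$ and $e^{(1-s)\Lambda(J,J')}$ have mean $(1-\bar c_j(s))^T$. By Markov's inequality and a union bound, failure at scale $j$ has probability at most
$$2\exp\{2j\ln(ed/j)+sjR-T\bar c_j(s)\}.\tag{7}$$

If $T\bar c_j(1/2)\ge5jL$, then (7) with $s=1/2$ is at most $2e^{-jL}$.

If $j>d/L^{15}$, take $s=L^{-3/4}$. Since $TC=O(dL)$, Lemma 3b) and (6) give $T\bar c_j(s)\ge(1+\delta/3)sjR$. Also $\ln(ed/j)=O(\ln L)=o(sR)$. So (7) is $e^{-\Omega(jL^{1/4})}$.

These bounds sum to $o(1)$. They cover every scale if $k\ge d/L^{15}$. They also cover every scale under (D2), by Lemma 3c) and $T=\Omega(dL)$.

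### B. Scales decoded by Rule 2

We may now assume (D1). At these scales, Lemma 3a) gives $T\bar I_j=O(jL^2)$. Write $\mathcal E_r=T\bar\chi_r$ and $\mathcal E=\mathcal E_m$.

By (5), $\mathcal E_r$ is nonincreasing in $r$. By Lemma 4 and (1), $\mathcal E_{Mj}=O(L^2)$. The choice of $m$ therefore ensures
$$0\le\mathcal E_{m-j}-\mathcal E\le1.\tag{8}$$

Let $m'=\lfloor jL^{15}\rfloor\le d$. Then $A_{m'}=(1-o(1))A_j$, and (1) gives $T\bar I_m=O(jL^{13})=o(m')$. Since $g_m\ge(I_{m'}-I_m)/m'$, inequality (6) and Lemma 4 yield
$$\mathcal E\ge(2+\delta/2)A_j.\tag{9}$$

Let $\mathcal K_0$ be $\mathcal D$ with its $m-j$ smallest elements removed. This set does not depend on $J$, and it contains the set $\mathcal K$ used in the comparison. Define
$$\Sigma_0(J')=\sum_i\big(z_i(J')-jq_i\big)\psi_{m-j}\big(Y_i,z_i(\mathcal K_0)\big),\qquad\Sigma_1(J,J')=\Sigma(J')-\Sigma_0(J').$$

For $U\sim\mathrm{Bin}(j,q)$ and any $\rho'=o(1)$,
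$$\mathbb E\big[(U-jq)^2e^{\rho'(1+|U-jq|/\sigma)}\big]\le(1+o(1))\,jq(1-q).\tag{10}$$
This follows from $e^{\rho'x}\le1+\rho'e^x$ for $x\ge0$ and the binomial estimate $\mathbb E[(U-jq)^2e^{|U-jq|/\sigma}]=O(jq(1-q))$.

We now apply $e^x\le1+x+x^2e^{|x|}/2$ to each test. For bounded $\lambda\ge0$, we claim that
$$\begin{aligned}
\ln\mathbb E\,e^{-\lambda(\Sigma(J)-j\mathcal E)}&\le(1+o(1))\lambda^2j\mathcal E/2,\\
\ln\mathbb E\,e^{\lambda\Sigma_0(J')}&\le(1+o(1))\lambda^2j\mathcal E/2,\\
\ln\mathbb E\,e^{\lambda\Sigma_1(J,J')}&\le(1+o(1))\lambda^2j/2.
\end{aligned}\tag{11}$$

For the first line, a summand of $\Sigma(J)$ has mean $j\chi_m$ by (5). Given $Y_i=y$ and $z_i(\mathcal K)=z$, the law of $z_i(J)$ has density $W_{m-j}(y|z+u)/W_m(y|z)$ with respect to $\mathrm{Bin}(j,q_i)$. Lemma 4 and (10) bound the second-order term.

For the other two lines, $z_i(J')-jq_i$ is centered and independent of the scores, given $q_i$. Again Lemma 4 and (10) apply. Since (5) is a conditional expectation,
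$$q(1-q)\,\mathbb E(\psi_{m-j}-\psi_m)^2=\chi_{m-j}-\chi_m .$$
Now (8) gives the stated variances.

Put $a=\sqrt{\ln(n/j)}$ and $b=\sqrt{\ln(d/j)}$, and fix a small $\xi>0$. Apply Chernoff's bound to the three lines of (11) with
$$\lambda=(b+\xi\sqrt L)\sqrt{2/\mathcal E},\qquad\lambda=(a+\xi\sqrt L)\sqrt{2/\mathcal E},\qquad\lambda=4/\xi,$$
respectively. These values are bounded by (9). Take union bounds over $J$, over $J'$, and over pairs $(J,J')$, respectively. Outside an event of probability $e^{-\Omega(\xi^2jL)}$, all $J$ and $J'$ satisfy
$$\Sigma(J)\ge j\mathcal E-j\sqrt{2\mathcal E}\,(b+\xi\sqrt L),\qquad\Sigma_0(J')\le j\sqrt{2\mathcal E}\,(a+\xi\sqrt L),\qquad\Sigma_1(J,J')\le\xi jL.$$
Consequently,
$$\frac{\Sigma(J)-\Sigma(J')}{j\mathcal E}\ge1-\sqrt{2A_j/\mathcal E}-O(\xi).$$
By (9), this is positive when $\xi$ is small in terms of $\delta$ and $\theta$. Summing the failure probabilities over $j$ proves Theorem 1. ∎

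## VII. Proof of Theorem 2

### A. An entropy inequality

**Lemma 5.** Let $X$ be a finite random variable, jointly distributed with $Y\in\{0,1\}^T$ in an arbitrary way. Let $\tilde P_X$ be a product of Bernoulli laws with parameters $\tilde p_i(X)\in[\eta,1-\eta]$. Let $O$ consist of a sample from $\tilde P_X$ and, independently for each $i$ with probability $\beta\in(0,1]$, a second sample of coordinate $i$. Then
$$H(X|O)\le H(X|Y)+\left(1+\frac{4+2\ln(1/\eta)}\beta\right)\mathbb E\,\mathrm{KL}(P_{Y|X}\,\|\,\tilde P_X).$$

*Proof.* Put $h=\ln(1/\eta)$ and $\lambda=\beta/(4+2h)$. We use $\varphi(x)=e^{-x}-1+x$ and the elementary bound
$$x^2\le(2+\max\{x,0\})\,\varphi(x).\tag{12}$$

First consider one coordinate. Given $X$, let $Y\sim\mathrm{Bern}(p)$, and let $Y',Y''$ be independent $\mathrm{Bern}(\tilde p)$ variables. Set $r=\mathbb E\tilde p$ and $\ell=\ln\frac{\tilde p(1-r)}{r(1-\tilde p)}$, so that $|\ell|\le2h$. Then
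$$I(X;Y)\le\mathbb E\,\mathrm{KL}(p\|r)=I(X;Y')+\mathbb E\,\mathrm{KL}(p\|\tilde p)+\mathbb E[(p-\tilde p)\ell].$$
The variational formula for divergence, with $e^x\le1+x+x^2$ for $|x|\le1$, gives
$$(p-\tilde p)\ell\le\lambda^{-1}\mathrm{KL}(p\|\tilde p)+\lambda\ell^2\tilde p(1-\tilde p).$$

Write $\iota$ for information density. The chain rule gives
$$\ell(Y'-Y'')=\iota(X;Y')-\iota(X;Y'')=\iota(X;Y'|Y'')-\iota(X;Y''|Y').$$
The last two terms have the same law, are at most $h$, and satisfy $\mathbb Ee^{-\iota}=1$. Hence (12) implies
$$\mathbb E[\ell^2\tilde p(1-\tilde p)]=\tfrac12\mathbb E[\ell^2(Y'-Y'')^2]\le2\,\mathbb E\,\iota(X;Y''|Y')^2\le(4+2h)\,I(X;Y''|Y').$$
Combining these bounds,
$$I(X;Y)\le I(X;Y')+\beta I(X;Y''|Y')+(1+\lambda^{-1})\,\mathbb E\,\mathrm{KL}(p\|\tilde p).\tag{13}$$

Now take $O$ conditionally independent of $Y$ given $X$, and let $O_i$ be its part from coordinate $i$. Apply (13) conditionally on $(Y_{<i},O_{>i})$, with $p=\Pr(Y_i=1|X,Y_{<i})$. The first two terms on its right sum to $I(X;O_i|Y_{<i},O_{>i})$. Thus
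$$H(X|Y_{<i},O_{\ge i})-H(X|Y_{\le i},O_{>i})\le(1+\lambda^{-1})\,\mathbb E\,\mathrm{KL}(p\|\tilde p_i).$$
Sum over $i$ and use the chain rule for divergence. ∎

### B. The largest scales

We may assume that the design and decoder are deterministic and that $T\le\tau_k$. Regularization changes $\varepsilon$ by $o(1)$, which we absorb. Put $q_i=|\mathcal P_i|/n$.

By Fano's inequality and Lemma 1,
$$(1-\varepsilon)dR-O((k+1)L)\le I(\mathcal D;Y)\le\sum_iI(\mathcal D;Y_i)\le(1+o(1))\sum_iI_d(q_i).\tag{14}$$
The last step bounds $I(\mathcal D;Y_i)$ by the mean divergence of $W(\cdot|z_i(\mathcal D))$ from $W_d(\cdot|0)$. Together with Theorem 3, (14) proves Theorem 2 under (D2), and also when $k\ge d/L^{15}$.

Assume (D1) from now on. It suffices to prove
$$\sum_iI_j(q_i)\ge(1-\varepsilon-o(1))\,jA_j\qquad(k<j\le d),\tag{15}$$
because we can then use the empirical distribution of the $q_i$ in (2).

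For $j\ge de^{-L^{2/3}}$, we have $A_j=(1+o(1))R$, so (15) follows from (1) and (14). Suppose, for a fixed $\gamma\in(0,1)$ and infinitely many $n$, that some $j$ with $k<j<de^{-L^{2/3}}$ satisfies
$$\sum_iI_j(q_i)\le(1-\varepsilon)(1-\gamma)\,jA_j.\tag{16}$$
We derive a contradiction by bounding one conditional entropy from both sides.

### C. Upper bound on the entropy

Let $P$ be the law of $(\mathcal D,Y)$, and let $Q$ be $P$ conditioned on successful decoding. Then $Q\le P/(1-\varepsilon)$.

Set $m=j\lceil L^{11}\rceil$. Under either law, choose a uniform $(d-m)$-subset $\mathcal K$ of $\mathcal D$ and a uniform item $v\in\mathcal D\setminus\mathcal K$. Let $X$ equal $\mathcal K$ or $\mathcal K\cup\{v\}$, each with probability $1/2$. Under $Q$, the outcomes determine $\mathcal D$ up to $k<m$ items. Hence $H_Q(X|Y)=O(mL)$.

Define the blurred experiment
$$\tilde P_X=\bigotimes_iW_{d-|X|}(\cdot\mid z_i(X)),$$
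using density $q_i$ in coordinate $i$. Let $G=\ln[P(Y|\mathcal D)/\tilde P_X(Y)]$. Lemma 1, (1) and (16) give
$$\mathbb E_PG\le(1+o(1))\sum_iI_m(q_i)=O(mL).$$
Also $\mathbb E_P\max\{-G,0\}\le\mathbb E_Pe^{-G}=1$. By convexity of divergence,
$$\mathbb E_Q\mathrm{KL}(Q_{Y|X}\|\tilde P_X)\le\mathrm{KL}(Q\|P)+\mathbb E_QG\le\ln\frac1{1-\varepsilon}+\frac{\mathbb E_PG+1}{1-\varepsilon}=O(mL).$$

Apply Lemma 5 under $Q$ with $\beta=\gamma/4$. The resulting observation $O$ satisfies
$$H(X|O)=O(mL^2)=O(jL^{13}).\tag{17}$$

### D. Lower bound on the entropy

Given $\mathcal K$, $v$ and the set of repeated tests, let $\mu_0$ and $\mu_1$ be the laws of the observed bits under $X=\mathcal K$ and $X=\mathcal K\cup\{v\}$. Both are product measures. By Lemma 4, their likelihood ratio in each coordinate is $1+o(1)$.

Let $E=\mathrm{KL}(\mu_1\|\mu_0)$. Lemma 1, (1) and (16) give
$$\mathbb E_QE\le\frac{(1+\gamma/4)(1+o(1))}{1-\varepsilon}\sum_ig_m(q_i)\le(1-3\gamma/4+o(1))A_j.$$
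By Markov's inequality, $E\le(1-\gamma/2)A_j$ with probability at least $\gamma/5$.

On this event, put $s=\sqrt{\ln(d/j)/A_j}$, so that $1-s=\sqrt{\ln(n/j)/A_j}$. Let $\nu$ be the product of the coordinatewise mixtures $(1-s)\mu_1+s\mu_0$. A second-order expansion in each coordinate gives
$$\mathrm{KL}(\nu\|\mu_1)=(1+o(1))s^2E\le(1-\gamma/3)\ln(d/j),$$
$$\mathrm{KL}(\nu\|\mu_0)=(1+o(1))(1-s)^2E\le(1-\gamma/3)\ln(n/j).$$
Both log-likelihood ratios have variance $O(L)$ under $\nu$. By Chebyshev's inequality, both are within $O(\sqrt L)$ of their means on a set of $\nu$-measure at least $1/2$. Therefore
$$\sum_o\min\{d\mu_1(o),\,n\mu_0(o)\}\ge j\,(d/j)^{\gamma/3}e^{-O(\sqrt L)}.\tag{18}$$

Next we compare the prior weights of the two hypotheses. Write $Q(\mathcal K,v)$ and $Q(\mathcal K)$ for the probabilities of the auxiliary choices. By symmetry,
$$Q(X=\mathcal K\cup\{v\})=\tfrac12(d-m+1)\,Q(\mathcal K,v),\qquad Q(X=\mathcal K)=\tfrac12Q(\mathcal K).$$
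Call $\mathcal K$ *heavy* if $Q(\mathcal K)\ge P(\mathcal K)/L$. This fails with $Q$-probability at most $1/L$. For heavy $\mathcal K$, the bound $Q\le P/(1-\varepsilon)$ gives
$$Q(\mathcal K)\ge(1-\varepsilon)(n-d)\,Q(\mathcal K,v)/L.$$

The binary entropy of $p$ is at least $\min\{p,1-p\}$. Using the chain rule, and then conditioning on all other items,
$$\begin{aligned}
H(X|O)&\ge\sum_{x=1}^nH\big(\mathbf 1\{x\in X\}\mid X\setminus\{x\},O\big)\\
&\ge\Omega(1/L)\;\mathbb E_Q\Big[\mathbf 1\{\mathcal K\text{ heavy}\}\sum_o\min\{d\mu_1(o),n\mu_0(o)\}\Big].
\end{aligned}$$
With probability at least $\gamma/6$, the set $\mathcal K$ is heavy and (18) holds. Since $\ln(d/j)>L^{2/3}$, we obtain
$$H(X|O)\ge j\exp\{\Omega(L^{2/3})\}.$$
This contradicts (17), and proves (15) and Theorem 2. ∎

## VIII. Proofs of Theorem 3 and Corollary 1

*Proof of Theorem 3.* If $k\ge d/L^{15}$, then $A_{k+1}=(1+o(1))R$, and (3) applies.

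Under (D2), give weight $1-\xi$ to a density attaining $C$ and weight $\xi$ to $t/d$. For $j>d/L^{15}$, (1) bounds the ratio in (2) by $(1+o(1))dR/((1-\xi)C)$. For smaller $j$, Lemma 3a) and 3c) bound it by $o(dL)$. This is $o(dR/C)$, because $C\le\ln2$. Let $\xi\to0$. ∎

*Proof of Corollary 1.* In part b), (D2) holds. Choosing $q$ to balance the outcomes shows that $C\to\ln2$, so Theorem 3 applies.

In part a), (D1) holds. Put $F=\alpha+(1-2\alpha)q$ and $\Gamma=(1-2\alpha)^2/(2d^2)$. Outside a negligible event, $f(Z+U)=F+o(1)$. Hence, up to a negligible term,
$$I_j(q)=(1+o(1))\frac{\mathbb E\,\mathrm{Var}(f(Z+U)\mid Z)}{2F(1-F)}.$$
The conditional standard deviation of $w\lfloor(Z+U)/w\rfloor$ is within $w$ of $\sqrt{jq(1-q)}$. Also $F(1-F)\ge\max\{q(1-q),\alpha(1-\alpha)\}$.

It follows that, for $j\ge w^2L$, we have $I_j(q)\le(1+o(1))\Gamma j$ for every $q$, with asymptotic equality at $q=1/2$. The scale $j=\lceil w^2L\rceil$ gives $\tau_0\ge(1-o(1))A_{w^2}/\Gamma$.

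For the upper bound, use $q=1/2$. By (1), $I_j\ge(1-o(1))\Gamma j$ for all $j$, which handles $j\ge w^2/L$.

For $j<w^2/L$, the residue of $Z$ modulo $w$ is asymptotically uniform, since $w=o(\sqrt d)$. If $U'$ is an independent copy of $U$, then $Z+U$ and $Z+U'$ lie on different steps with probability $\Omega(\sqrt j/w)$. Thus $I_j=\Omega(\Gamma w\sqrt j)=\Omega(\Gamma j\sqrt L)$, and these scales do not bind. ∎

## Appendix A. Proofs of Lemmas 1 and 2

Write $\mathrm{bin}_N$ for the mass function of $\mathrm{Bin}(N,q)$.

*Lemma 1.* Sharper bounds appear in [18]; we include a short proof. For a pattern with $u$ marks, the ratio of the two probabilities is
$$\mathrm{bin}_{N-r}(qN-u)/\mathrm{bin}_N(qN).$$
Pass to a subsequence. If $Nq(1-q)\to\infty$, the local limit theorem shows that the denominator and the largest possible numerator are asymptotically equal. Otherwise we may assume, by symmetry, that $qN$ is a constant integer. Both laws then converge to a Poisson law, whose mean $qN$ is a mode. In either case the ratio is at most $1+o(1)$. ∎

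*Lemma 2.* For $0\le x<d$, put $x'=x+\lceil\sqrt{\min\{x+1,d-x\}}\rceil\le d$. Take $q=(x+1/2)/d$. By normal or Poisson approximation, $B\sim\mathrm{Bin}(d,q)$ satisfies each of $B\le x$ and $B\ge x'$ with probability bounded below by an absolute constant.

Let $B'$ be an independent copy of $B$. Divergence dominates squared Hellinger distance, so the triangle inequality and monotonicity give
$$C\ge I_d(q)\ge\tfrac14\,\mathbb E\sum_y\Big(\sqrt{W(y|B)}-\sqrt{W(y|B')}\Big)^2=\Omega(1)\sum_y\Big(\sqrt{W(y|x')}-\sqrt{W(y|x)}\Big)^2 .$$

At most $d$ steps $x\mapsto x'$ lead from $0$ to $d$. Hence $C=\Omega((f(d)-f(0))^2/d^2)$.

Now consider the window for any density $q$. If $\sqrt{dq(1-q)}\ge L^2$, each step inside it has length $\Omega(\sqrt{dq(1-q)})$, so $O(L)$ steps cover it. Otherwise it contains $O(L^3)$ integers. ∎

## Appendix B. Proof of Lemma 3

a) Since $\mathbb Ee^{-\iota_j}=1$, we have $I_j=\mathbb E\varphi(\iota_j)$ and $c_j(q,1/2)=\frac12\mathbb E(1-e^{-\iota_j/2})^2$. For $x\le\kappa L$, we have $\varphi(x)\le O(L)(1-e^{-x/2})^2$. This gives the lower bound. The upper bound follows from $1-e^{-x}\le x$.

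b) We first show that
$$\Pr(\iota_j>\sqrt L)\le L^{O(1)}e^{-\sqrt L}C.\tag{19}$$
Up to negligible probability, we may restrict to counts $Z+U$ in the window of Lemma 2. We may also restrict to values $Z=z$ for which $z+U$ lies in that window with probability at least $3/4$.

Fix such a $z$ and an outcome $y$. By Markov's inequality, some $z+u_0$ in the window has $W(y|z+u_0)\le2W_j(y|z)$. Also by Markov's inequality, the values $u$ with $W(y|z+u)>e^{\sqrt L}W_j(y|z)$ have binomial probability at most $e^{-\sqrt L}$. For any such $u$ with $z+u$ in the window,
$$W(y|z+u)\le4\Big(\sqrt{W(y|z+u)}-\sqrt{W(y|z+u_0)}\Big)^2=O(L^6C).$$
This proves (19), since $C\ge n^{-O(1)}$ absorbs the negligible terms.

Now $c_j(q,s)=sI_j-\mathbb E\varphi(s\iota_j)$. For $x\le\sqrt L$, we have $\varphi(sx)\le s^2(2+\sqrt L)\varphi(x)$: use the power series when $x<0$, and (12) when $x\ge0$. For $\sqrt L<x\le\kappa L$, use $\varphi(sx)\le s\kappa L$ and (19). Since $s\sqrt L\to0$, part b) follows.

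c) By the symmetry $z\mapsto d-z$, $y\mapsto1-y$, assume $t\le d/2+1$. Put $q=t/d$, and let $U'$ be an independent copy of $U$. The Hellinger expression in a) gives
$$c_j(q,1/2)=\Omega\big(\Pr(Z+U<t\le Z+U')\big).$$
For $u<u'$ within $\sqrt t$ of $jq$, the local limit theorem gives
$$\Pr(Z+u<t\le Z+u')=\Omega\big((u'-u)/\sqrt t\big).$$
The expectation of $\max\{U'-U,0\}$, restricted to this range, is $\Omega(\min\{jq,\sqrt{jq}\})$. Thus
$$c_j(q,1/2)=\Omega\big((j/d)\min\{\sqrt t,\sqrt{d/j}\}\big)=\omega(j/d).\qquad∎$$

## Appendix C. Proof of Lemma 4

By symmetry, assume $q\le1/2$.

*Case i): $mq<L^9$.* Then $jq<L^{-2}$, so (4) applies. It gives $\psi_m=o(1)$ and $W_{m-j}(y|z+u)\le e^{o(1)u}W_{m-j}(y|z)$. Also $W_m(y|z)\ge(1-q)^jW_{m-j}(y|z)$. Since $\sigma\le2$, both claims follow.

*Case ii): $mq\ge L^9$.* Here $\sigma/\sqrt{mq}=O(L^{-9/2})$. Let $B=V_1+\dots+V_m$, and call $x$ *typical* if $|x-mq|\le L\sqrt{mq}$.

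The posterior of $B$ given $(y,z)$ is at most $1/\eta$ times its prior. Atypical values therefore have negligible posterior probability. By (5) and exchangeability,
$$|\psi_m(y,z)|=\frac{|\mathbb E[B-mq\mid y,z]|}{mq(1-q)}=O\Big(\frac L{\sqrt{mq}}\Big)=o(1/\sigma).$$

For the second claim, suppose first that $|u-jq|\ge L^2\sigma$. Then the trivial bound $W_{m-j}/W_m\le e^{\kappa L}$ suffices.

Otherwise, $u+\mathrm{Bin}(m-j,q)$ is atypical with negligible probability. For typical $x$, apply Lemma 1 with $N=m$, and then $\ln r\le r-1$:
$$\frac{\mathrm{bin}_{m-j}(x-u)}{\mathrm{bin}_m(x)}=\frac{\Pr(U=u\mid B=x)}{\mathrm{bin}_j(u)}\le(1+o(1))\exp\frac{(x/m-q)(u-jq)}{q(1-q)}=1+o(1).$$
The last step holds because the exponent is $O(L^3\sigma/\sqrt{mq})$. Multiply by $\mathrm{bin}_m(x)W(y|z+x)$, sum over typical $x$, and use $W_m\ge\eta$ to absorb the rest. This gives $W_{m-j}(y|z+u)\le(1+o(1))W_m(y|z)$.

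Finally, $g_m$ is the mean divergence associated with the likelihood ratio $1+(V_1-q)\psi_m=1+o(1)$. A second-order expansion gives $g_m=(1+o(1))\chi_m/2$. ∎
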